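\documentclass[11pt, reqno]{amsart}
\usepackage[left=3cm, right=3cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Optimal bounds for Steklov eigenvalues of submanifolds]{Optimal upper bounds for Steklov eigenvalues via the intersection index and the injectivity radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 58C40}
\keywords{Steklov problem, submanifold, intersection index, injectivity radius, volume growth}

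\begin{document}
\begin{abstract}
Let $M$ be a compact $n$-dimensional submanifold of Euclidean space with intersection index $i(M)$, whose boundary $\Sigma$ has injectivity radius $r_0$. We prove that its Steklov eigenvalues satisfy
$\sigma_k(M)\le C(n)\,i(M)\big(r_0^{-1}+(k/|\Sigma|)^{1/(n-1)}\big)$.
This removes the intersection index of $\Sigma$ from a theorem of Colbois and Gittins. For $n\ge3$, the new bound is attained up to a dimensional constant for all admissible values of the four parameters. Its first term improves by a logarithm if $n=3$ and $\Sigma$ is connected, and disappears if $n=2$. These two bounds are optimal as well. For $n\ge 3$, the estimate holds on every compact Riemannian manifold, with $i(M)$ replaced by a volume growth constant. For Euclidean domains, we show that one may keep the index of $\Sigma$ and remove the injectivity radius instead.
\end{abstract}
\maketitle

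\section{Introduction}

Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $n\ge2$ with non-empty boundary $\Sigma$. The Steklov problem asks for harmonic functions $u$ on $M$ whose outward normal derivative equals $\sigma u$ along $\Sigma$. We list its eigenvalues with multiplicity as
$0=\sigma_0(M)<\sigma_1(M)\le\sigma_2(M)\le\cdots$.
Throughout, $r_0$ is the injectivity radius of $\Sigma$ in its induced metric, and
\[
\rho_k=\left(\frac{|\Sigma|}{k}\right)^{1/(n-1)},\qquad k\ge1.
\]
By Weyl's law, $\rho_k\sigma_k(M)$ converges to a positive dimensional constant as $k\to\infty$. We refer to \cite{CGGS} for a survey.

It is natural to ask how little of the geometry must be controlled to bound $\sigma_k(M)$ at this rate. Provenzano and Stubbe \cite{PS}, and Colbois, Girouard and Hassannezhad \cite{CGH}, obtained such bounds in terms of curvatures and the rolling radius. The estimates of \cite{CEG,CGG,CGi} use packing and volume growth constants, among other quantities, and grow like $k^{2/n}$ or $k^{2/(n-1)}$. Colbois and Gittins \cite{CG} reached the Weyl exponent without any curvature assumption by means of the following invariant from \cite{CDES}.

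\begin{defi}
The intersection index $i(N)$ of a compact $q$-dimensional submanifold $N\subset\R^m$ is the supremum of $\#(N\cap\Pi)$ over the affine $(m-q)$-planes $\Pi$ transverse to $N$.
\end{defi}

Theorem 1.3 of \cite{CG} states that if $M$ is a submanifold of $\R^m$, then
\begin{equation}\label{eq:CG}
\sigma_k(M)\le \tilde A(n)\frac{i(M)}{r_0}+\tilde B(n)\,i(M)\,\frac{i(\Sigma)^{1/(n-1)}}{\rho_k}.
\end{equation}
The term containing $r_0$ cannot be deleted. This is shown in \cite{CG} for $n\ge4$ and by Brisson \cite{Br} for $n\ge3$.

The first goal of this article is to find the best possible inequality of this type. It turns out that $i(\Sigma)$ plays no role, and that the right dependence on $r_0$ changes in low dimensions.

\begin{thm}\label{thm:main}
Let $M$ be a compact, connected, $n$-dimensional submanifold of $\R^m$ with boundary $\Sigma$. There is a constant $C(n)$, depending only on $n$, such that for all $k\ge1$,
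\begin{align}
\sigma_k(M)&\le C(n)\,i(M)\left(\frac1{r_0}+\frac1{\rho_k}\right)&&\text{if } n\ge3,\label{eq:a}\\
\sigma_k(M)&\le C(3)\,i(M)\left(\frac1{r_0\log(2+\rho_k/r_0)}+\frac1{\rho_k}\right)&&\text{if $n=3$ and $\Sigma$ is connected},\label{eq:b}\\
\sigma_k(M)&\le C(2)\,\frac{i(M)}{\rho_k}&&\text{if } n=2.\label{eq:c}
\end{align}
\end{thm}

With a constant depending on $m$, Inequality \eqref{eq:c} follows from the method of Grigor'yan, Netrusov and Yau \cite{GNY}, as applied in \cite{CEG,Ko}. The main content of the theorem lies in dimensions $n\ge3$.

None of these inequalities can be improved by more than a dimensional constant, for any values of the parameters with $i(M)\ge2$. The only constraint on $|\Sigma|$ and $r_0$ is Berger's inequality $|\Sigma|\ge|\Sp^{n-1}|(r_0/\pi)^{n-1}$, see \cite{Be}.

\begin{thm}\label{thm:opt}
Let $n\ge2$, $k\ge1$ and $I\ge2$ be integers, and let $r,S>0$ satisfy $S\ge|\Sp^{n-1}|(r/\pi)^{n-1}$. For each of \eqref{eq:a}, \eqref{eq:b}, \eqref{eq:c} that applies in dimension $n$, there is a compact, connected hypersurface $M\subset\R^{n+1}$ with
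\[
i(M)\le I,\qquad i(\Sigma)\le6,\qquad |\Sigma|=S,\qquad r_0\ge r,
\]
such that $\sigma_k(M)$ is at least $c(n)>0$ times the right-hand side of that inequality, evaluated at $i(M)=I$, $r_0=r$, $|\Sigma|=S$. Except for \eqref{eq:a} with $n=3$, the boundary $\Sigma$ can be taken connected.
\end{thm}

In particular, the factor $i(M)$ is needed to the first power in front of the Weyl term, although it is absent from Weyl's law. We do not determine the best numerical constants.

The second goal is to dispense with the embedding. Let $B(x,s)$ be the open ball for the Riemannian distance of $M$. For $0<\ell\le\infty$, set
\[
\Theta(\ell)=\sup\left\{s^{-n}|B(x,s)| : x\in\Sigma,\ 0<s\le \ell\right\}.
\]
For a submanifold of $\R^m$ we have $\Theta(\infty)\le C(n)\,i(M)$ by Proposition \ref{prop:growth}. Thus \eqref{eq:a} and \eqref{eq:b} are special cases of the next result.

\begin{thm}\label{thm:riem}
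Let $M$ be a compact, connected Riemannian manifold of dimension $n\ge3$ with boundary $\Sigma$. For $k\ge1$ and $0<\ell\le\min\{r_0,\rho_k\}$,
\begin{equation}\label{eq:riem}
\sigma_k(M)\le C(n)\frac{\Theta(\ell)}{\ell}.
\end{equation}
If $n=3$ and $\Sigma$ is connected, then \eqref{eq:b} holds with $\Theta(\infty)$ in place of $i(M)$.
\end{thm}

\begin{rem}
In contrast to \cite{CEG,CGi}, no packing constant or distortion appears. Without packing, upper volume bounds usually give eigenvalue estimates with a logarithmic loss, as in the work of Lee on graphs \cite{Lee}. Here the injectivity radius absorbs this loss when $n\ge3$. In Section \ref{s:5} we show that \eqref{eq:riem} is false for $n=2$.
\end{rem}

Bishop's volume comparison and \eqref{eq:riem} with $\ell=\min\{r_0,\rho_k,1/K\}$ give the following.

\begin{cor}
Let $M$ be a smooth bounded domain in a complete manifold of dimension $n\ge3$ with $\operatorname{Ric}\ge-(n-1)K^2$, where $K\ge0$. Then for $k\ge1$,
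\[
\sigma_k(M)\le C(n)\left(K+\frac1{r_0}+\Big(\frac{k}{|\Sigma|}\Big)^{1/(n-1)}\right).
\]
\end{cor}

Finally, we consider domains of $\R^n$, which have index $1$. For these, \eqref{eq:CG} becomes Corollary 1.5 of \cite{CG}, and Theorem \ref{thm:main} removes $i(\Sigma)$ from it. Alternatively, we can remove $r_0$.

\begin{thm}\label{thm:dom}
Let $n\ge2$, let $M\subset\R^n$ be a smooth bounded domain with boundary $\Sigma$, and let $P$ be the largest $(n-1)$-volume of an orthogonal projection of $M$ onto a hyperplane. Then for $k\ge1$,
\begin{equation}\label{eq:dom}
\sigma_k(M)\le C(n)\left(\frac kP\right)^{1/(n-1)}\le C(n)\left(\frac{n\,i(\Sigma)\,k}{|\Sigma|}\right)^{1/(n-1)}.
\end{equation}
For $n\ge3$, the exponent of $i(\Sigma)$ cannot be lowered.
\end{thm}

\begin{rem}
Provenzano \cite{Pro} recently proved that $\sigma_k(M)|M|^{1/n}\le C(n)k^{1/(n-1)}$ for Euclidean domains, and that the analogous bound normalised by $|\Sigma|$ fails for $n\ge3$. Since $P\ge|M|^{(n-1)/n}$ by the Loomis--Whitney inequality, \eqref{eq:dom} contains the first of these results.
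\end{rem}

\subsection*{Organisation of the paper}
Section \ref{s:2} collects the tools that we need. All the upper bounds are proved in Section \ref{s:3}. Section \ref{s:4} contains the examples that establish Theorem \ref{thm:opt} and the last assertion of Theorem \ref{thm:dom}. Section \ref{s:5} explains why Theorem \ref{thm:riem} does not extend to surfaces.

\section{Some general facts about eigenvalues and volumes}\label{s:2}

From now on, $C$ and $c$ denote positive constants that depend only on $n$ and may change from line to line. We write $A\asymp B$ if $cB\le A\le CB$. We denote the distance of $M$ by $d$, closed balls by $\bar B(x,s)$, and the boundary measure by $\mu(\mathcal O)=|\Sigma\cap\mathcal O|$. The Rayleigh quotient is
\[
R_M(u)=\frac{\int_M|\nabla u|^2}{\int_\Sigma u^2}.
\]
We use the variational characterisation of $\sigma_k(M)$ in two forms.
\begin{itemize}
\item[(U)] If $k+1$ non-negative Lipschitz functions are positive on pairwise disjoint sets and satisfy $R_M(u)\le\lambda$, then $\sigma_k(M)\le\lambda$.
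\item[(L)] If $\lambda\int_\Sigma u^2\le\int_M|\nabla u|^2$ for all $u\in H^1(M)$ that satisfy $k$ given linear conditions, then $\sigma_k(M)\ge\lambda$.
\end{itemize}
The next lemma lets us estimate test functions on average.

\begin{lemma}\label{lem:select}
Let $u_1,\dots,u_N\in H^1(M)$ and $0\le m_i\le\min\{a,\int_\Sigma u_i^2\}$. Suppose that $T=\sum m_i>0$ and $\sum\int_M|\nabla u_i|^2\le\lambda T$, where $\lambda>0$. Then at least $T/(2a)$ of the $u_i$ satisfy $R_M(u_i)\le2\lambda$.
\end{lemma}
\begin{proof}
The indices with $\int_M|\nabla u_i|^2>2\lambda m_i$ contribute at most $T/2$ to $\sum m_i$. Hence at least $T/(2a)$ of the other indices have $m_i>0$.
\end{proof}

Let $B_\Sigma(x,s)\subset B(x,s)$ be the ball for the intrinsic distance of $\Sigma$. By Croke's inequality \cite[Proposition 14]{Cr}, there is $\kappa=\kappa(n)>0$ such that
\begin{equation}\label{eq:croke}
\mu(B(x,s))\ge|B_\Sigma(x,s)|\ge\kappa s^{n-1},\qquad x\in\Sigma,\quad 0<s\le r_0/2.
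\end{equation}

The link between the index and volume growth comes from \cite{CDES}. As independence of the codimension matters here, we give a short proof of the version that we use.

\begin{prop}\label{prop:growth}
If $M$ is a compact $n$-dimensional submanifold of $\R^m$, then for all $z\in\R^m$ and $s>0$,
\[
|\{x\in M:|x-z|\le s\}|\le C\,i(M)\,s^n.
\]
\end{prop}
\begin{proof}
Assume $z=0$ and call this set $E$. Let $G$ be an $n\times m$ matrix of independent standard Gaussian variables, and let $J_G(x)$ be the Jacobian of $G$ on $T_xM$. Almost surely $G$ has rank $n$, and then by Sard's theorem almost every fibre of $G$ is an $(m-n)$-plane transverse to $M$. The area formula gives
\[
\int_E J_G(x)\,\mathbf 1_{\{|Gx|\le2\sqrt n\,s\}}\,dx\le C\,i(M)\,s^n.
\]
The law of $J_G(x)$ depends only on $n$, so $J_G(x)\ge c$ with probability at least $3/4$. Since $\mathbb E|Gx|^2\le ns^2$ on $E$, also $|Gx|\le2\sqrt n\,s$ with probability at least $3/4$. The left-hand side therefore has expectation at least $c|E|/2$.
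\end{proof}

In Section \ref{s:4} we also use the standard way of filling small holes, as in \cite{RT}.
\begin{itemize}
\item[(E)] An $H^1$ function on a small annulus in $\R^n$ or $\Sp^n$, with radii in a fixed ratio, extends linearly to the enclosed ball with Dirichlet energy multiplied by at most $C$.
\end{itemize}
To see this, rescale, subtract the mean, and apply the Poincar\'e inequality and a fixed extension operator.

\section{Upper bounds}\label{s:3}

In \cite{CG}, the index of $\Sigma$ provides $k+1$ disjoint balls of equal radius centred on $\Sigma$. Without it, all of $\Sigma$ may be crumpled into one such ball. We therefore let the radii vary, and we bound only the total energy of the test functions.

\subsection{Proof of Theorem \ref{thm:riem}}

The following lemma replaces the decompositions of \cite{GNY,CGG} and needs no packing hypothesis. It relies on the classical observation that a polynomial lower bound for a measure forces doubling at some scale.

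\begin{lemma}\label{lem:dec}
Suppose that $a,r>0$ satisfy
\begin{equation}\label{eq:hyp}
\mu(B(x,s))\ge a\,(s/r)^{n-1}\qquad\text{for all }x\in\Sigma,\ 0<s\le r.
\end{equation}
Then there are a set $Y\subset\Sigma$ with $\#Y\le|\Sigma|/a$ and Lipschitz functions $u_1,\dots,u_N:M\to[0,1]$, positive on pairwise disjoint sets, such that
\begin{enumerate}
\item[(i)] $\int_\Sigma u_i^2\le a$ for each $i$, and $\sum_i\int_\Sigma u_i^2\ge c|\Sigma|$,
\item[(ii)] $\sum_i|\nabla u_i|^2\le Cr^{1/2}d_Y^{-5/2}\,\mathbf 1_{\{d_Y<4r\}}$ almost everywhere, where $d_Y=d(\cdot,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, we may assume that $r=1$. For $x\in\Sigma$, let
\[
t(x)=\min\{s:\mu(\bar B(x,s))\ge a\}.
\]
The function $t$ is $1$-Lipschitz, $0<t\le1$, and $\mu(B(x,t(x)))\le a\le\mu(\bar B(x,t(x)))$.

We first construct $Y$. Given $y_1,\dots,y_{j-1}$, let $y_j$ minimise $t$ on the compact set
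\[
\{x\in\Sigma: d(x,y_i)\ge3t(x)\text{ for all }i<j\},
\]
as long as this set is non-empty. For $i<j$ we have $t(y_i)\le t(y_j)$, hence $d(y_i,y_j)>t(y_i)+t(y_j)$. So the balls $\bar B(y_j,t(y_j))$ are disjoint, and the process stops after at most $|\Sigma|/a$ steps. The resulting set $Y$ satisfies
\begin{equation}\label{eq:Y}
d_Y(x)<3t(x)\qquad\text{for all }x\in\Sigma.
\end{equation}

Next we find a doubling ball about each $x\in\Sigma$. Put $D=8^{5(n-1)}$ and $t_j=8^{-j}t(x)$. Suppose that $j\ge0$ is such that $\mu(B(x,t_{i-1}))>D\mu(B(x,t_i))$ for all $1\le i\le j$. Then \eqref{eq:hyp} gives
\[
a\,t_j^{n-1}\le\mu(B(x,t_j))\le D^{-j}a=a\,(t_j/t(x))^{5(n-1)},
\]
that is, $t_j\ge t(x)^{5/4}$. Hence there is a largest such $j$, and $s(x)=t_{j+1}$ satisfies
\begin{equation}\label{eq:s}
\frac{t(x)^{5/4}}8\le s(x)\le\frac{t(x)}8,\qquad \mu(B(x,8s(x)))\le D\mu(B(x,s(x))).
\end{equation}

Finitely many of the balls $B(x,2s(x))$ cover $\Sigma$. By Vitali's lemma, which holds in any metric space, there are disjoint balls $B(x_i,2s_i)$ among them, with $s_i=s(x_i)$, such that the $B(x_i,6s_i)$ cover $\Sigma$. Define
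\[
u_i=\min\left\{1,\big(2-d(\cdot,x_i)/s_i\big)_+\right\}.
\]
Then $\int_\Sigma u_i^2\le\mu(B(x_i,t(x_i)))\le a$, and by \eqref{eq:s},
\[
\sum_i\int_\Sigma u_i^2\ge\sum_i\mu(B(x_i,s_i))\ge|\Sigma|/D.
\]
This proves (i). On $B(x_i,2s_i)$, \eqref{eq:Y} and \eqref{eq:s} give $d_Y<4t(x_i)\le4$. Therefore
\[
|\nabla u_i|^2\le s_i^{-2}\le64\,t(x_i)^{-5/2}\le2^{11}d_Y^{-5/2}
\]
on this ball. The balls are disjoint, so (ii) follows.
\end{proof}

The dimension enters through the integrability of $d_Y^{-5/2}$. If $n\ge3$, then summing over dyadic annuli about each point of $Y$ gives, for every $b>0$,
\begin{equation}\label{eq:int}
\int_{\{d_Y<b\}}d_Y^{-5/2}\le\sum_{y\in Y}\int_{B(y,b)}d(\cdot,y)^{-5/2}\le C\,\frac{|\Sigma|}a\,\Theta(b)\,b^{n-5/2}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:riem}]
Let $r=\gamma\ell$, where $\gamma=\gamma(n)\le1/4$ is chosen below, and let $a=\kappa r^{n-1}$. By \eqref{eq:croke}, Lemma \ref{lem:dec} applies. From (ii) and \eqref{eq:int} with $b=4r$,
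\[
\sum_i\int_M|\nabla u_i|^2\le C\,\frac{\Theta(\ell)\,|\Sigma|}r.
\]
By (i) and Lemma \ref{lem:select} with $m_i=\int_\Sigma u_i^2$, at least $c|\Sigma|/a$ of the $u_i$ satisfy $R_M(u_i)\le C\Theta(\ell)/r$. Since $\ell\le\rho_k$, this number is at least $ck/(\kappa\gamma^{n-1})$. We choose $\gamma$ so that it is at least $2k\ge k+1$, and conclude by (U).
\end{proof}

\begin{proof}[Proof of the logarithmic bound]
Let $n=3$, let $\Sigma$ be connected, and write $\Theta=\Theta(\infty)$. Scale so that $r_0=2$. Put $r=\gamma|\Sigma|/k=\gamma\rho_k^2$ and $a=\kappa r/8$. We fix the absolute constant $\gamma$ so small that $a\le|\Sigma|$ and $c|\Sigma|/(2a)\ge2k$, with $c$ as in Lemma \ref{lem:dec}(i). If $r\le16$, then $\rho_k\le Cr_0$ and \eqref{eq:riem} gives $\sigma_k(M)\le C\Theta/\rho_k$. So assume that $r>16$.

We claim that
\begin{equation}\label{eq:linear}
\mu(B(x,s))\ge\kappa s/8\qquad\text{for } x\in\Sigma,\ 1\le s\le r.
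\end{equation}
If $B_\Sigma(x,s)=\Sigma$, this holds because $|\Sigma|\ge a$. Otherwise, by connectedness, there is a minimising geodesic of $\Sigma$ of length $s$ starting at $x$. Along it we find $\lfloor s\rfloor$ disjoint intrinsic balls of radius $1/2$ inside $B_\Sigma(x,s)$, and \eqref{eq:croke} proves the claim.

Inequalities \eqref{eq:croke} and \eqref{eq:linear} imply \eqref{eq:hyp}. Let $Y$ and $u_i$ be given by Lemma \ref{lem:dec}, and let $h=d(\cdot,\Sigma)$. For $1\le s\le r$, a maximal $2s$-separated subset of $\Sigma$ has at most $8|\Sigma|/(\kappa s)$ points by \eqref{eq:linear}. The balls of radius $3s$ about these points cover $\{h\le s\}$, so
\begin{equation}\label{eq:nbhd}
|\{h\le s\}|\le C\Theta|\Sigma|s^2.
\end{equation}
Let $L=r^{1/4}>2$ and $f=\min\{1,(1-\log h/\log L)_+\}$, with $f=1$ on $\Sigma$. Summing \eqref{eq:nbhd} over dyadic values of $s$ gives
\[
\int_M|\nabla f|^2\le\frac1{(\log L)^2}\int_{\{1<h<L\}}h^{-2}\le\frac{C\Theta|\Sigma|}{\log r}.
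\]
We now use (ii), with \eqref{eq:int} where $d_Y<r^{1/2}$ and \eqref{eq:nbhd} elsewhere:
\[
\sum_i\int_Mf^2|\nabla u_i|^2\le Cr^{1/2}\Theta|\Sigma|\left(r^{-1}r^{1/4}+r^{-5/4}L^2\right)\le C\Theta|\Sigma|\,r^{-1/4}.
\]
Thus the functions $fu_i$ have total energy at most $C\Theta|\Sigma|/\log r$, and they agree with the $u_i$ on $\Sigma$. Lemma \ref{lem:select} and (U) give $\sigma_k(M)\le C\Theta/\log r$. Finally, $\log r\ge c\log(2+\rho_k/r_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

A ball of $M$ lies in the Euclidean ball with the same centre and radius. So \eqref{eq:a} and \eqref{eq:b} follow from Theorem \ref{thm:riem} and Proposition \ref{prop:growth}.

It remains to treat $n=2$. We use stereographic test maps in the manner of Li and Yau \cite{LY}, combined so that the codimension never appears. Let $\theta=C\,i(M)$, so that each Euclidean ball of radius $s$ meets $M$ in area at most $\theta s^2$. Let $\bar\mu=\mu/|\Sigma|$.

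\begin{lemma}\label{lem:stereo}
Let $w$ be a positive continuous function on $\Sigma$ and $W=\int w\,d\bar\mu$. There is a smooth map $\phi:M\to\R^{m+1}$ with $\int_M|d\phi|^2\le8\theta$ and
\[
\iint\big(1-e^{-|\phi(x)-\phi(y)|^2}\big)w(x)w(y)\,d\bar\mu(x)\,d\bar\mu(y)\ge\frac{W^2}{16}.
\]
\end{lemma}
\begin{proof}
Take a smallest closed Euclidean ball with $w\bar\mu$-measure at least $W/2$. It exists by compactness, and its radius is positive because $\bar\mu$ has no atoms. After a similarity, it is the unit ball. Let $\phi$ be the inverse stereographic projection, restricted to $M$. By the layer-cake formula,
\[
\int_M|d\phi|^2=\int_M\frac8{(1+|x|^2)^2}\le8\theta\int_0^\infty\frac{2s\,ds}{(1+s^2)^2}=8\theta.
\]
By minimality, every open ball of radius $1$ has measure at most $W/2$. So the pairs with $|x|\le1$ and $|x-y|\ge1$ have product measure at least $W^2/4$. For these pairs $|y|\le2|x-y|$, and hence
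\[
|\phi(x)-\phi(y)|^2=\frac{4|x-y|^2}{(1+|x|^2)(1+|y|^2)}\ge\frac25.
\]
As $1-e^{-2/5}>1/4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:c}]
For a smooth map $F$ from $M$ to a Euclidean space of any dimension, and for an integer $N\ge1$, set
\[
Q(F)=\iint e^{-|F(x)-F(y)|^2}d\bar\mu(x)\,d\bar\mu(y),\qquad \beta(N)=\inf\Big\{Q(F):\int_M|dF|^2\le8\theta N\Big\}.
\]
The function $\beta$ is non-increasing and at most $1$. Let $F$ be admissible for $\beta(N)$. Since $Q(\sqrt2F)\ge\beta(2N)$, there is $x_0\in\Sigma$ such that $w=e^{-2|F-F(x_0)|^2}$ satisfies $\int w\,d\bar\mu\ge\beta(2N)$. Moreover, $e^{-|F(x)-F(y)|^2}\ge w(x)w(y)$. With $\phi$ from Lemma \ref{lem:stereo}, the map $(F,\phi)$ is admissible for $\beta(N+1)$, and $Q((F,\phi))\le Q(F)-\beta(2N)^2/16$. Hence
\[
\beta(N+1)\le\beta(N)-\beta(2N)^2/16.
\]
Summing from $N$ to $2N-1$ gives $\beta(4N)^2\le16\beta(N)/N$. By induction, $\beta(N)\le256/N$ whenever $N$ is a power of $4$. Taking $1024k<N\le4096k$, we obtain a map $F$ with $Q(F)\le1/(4k)$ and $\int_M|dF|^2\le2^{15}\theta k$.

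Let $\varphi_0,\dots,\varphi_{k-1}$ be the first $k$ Steklov eigenfunctions, real and orthonormal in $L^2(\bar\mu)$. Let $u=e^{\sqrt{-1}\,\xi\cdot F}$, where $\xi$ is a standard Gaussian vector. Since $|u|=1$,
\[
\int_M|\nabla u|^2\ge\sigma_k(M)|\Sigma|\Big(1-\sum_{j<k}\Big|\int u\varphi_j\,d\bar\mu\Big|^2\Big).
\]
The left-hand side has expectation $\int_M|dF|^2$. By the Cauchy--Schwarz inequality, the sum has expectation
\[
\iint e^{-|F(x)-F(y)|^2/2}\sum_{j<k}\varphi_j(x)\varphi_j(y)\,d\bar\mu(x)\,d\bar\mu(y)\le\sqrt{kQ(F)}\le\frac12.
\]
Therefore $\sigma_k(M)|\Sigma|\le2^{16}\theta k$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm:dom}}

The relative isoperimetric inequality now takes the place of \eqref{eq:croke}. It is used in a similar way for diameter bounds in \cite{BBG,GW}.

\begin{proof}[Proof of \eqref{eq:dom}]
Let $\nu$ be the unit normal of $\Sigma$. Since $\sum_j|\nu_j|\ge1$, some $j$ satisfies $\int_\Sigma|\nu_j|\ge|\Sigma|/n$. By the area formula, this integral is at most $i(\Sigma)P$. This gives the second inequality.

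For the first, suppose that $P$ is realised by the vertical projection. Scale so that $P=Kk$, where $K=K(n)\ge4\cdot5^n$ is chosen below. We must show that $\sigma_k(M)\le C$.

Partition $\R^n$ into half-open unit lattice cubes $Q$. Let $Q^*$ be the concentric cube of side $3$, and call the unit cubes in $Q^*$ the neighbours of $Q$. The relative isoperimetric inequality gives $C_0=C_0(n)$ with
\[
\min\{|Q^*\cap M|,|Q^*\setminus M|\}\le C_0\,\mu(Q^*).
\]
Call $Q$ \emph{heavy} if $\mu(Q^*)\ge1/(2C_0)$. Every other cube is either \emph{thin}, meaning $|Q^*\cap M|<1/2$, or \emph{full}, meaning $|Q^*\setminus M|<1/2$. A thin cube $Q$ has no full neighbour, since otherwise $|Q|<1$. Let $H$ be the number of heavy cubes.

If $H\ge2\cdot5^nk$, then $2k$ heavy cubes are congruent modulo $5\mathbb Z^n$. For these cubes, the functions $(1-\dist(\cdot,Q^*))_+$ are positive on disjoint sets and have Rayleigh quotient at most $2\cdot5^nC_0$. We conclude by (U).

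Otherwise $H\le P/2$. Cubes far from $M$ are thin, so a vertical column with no heavy cube consists of thin cubes. Since $M$ and $\Sigma$ have the same projection,
\[
T:=\sum_{Q\text{ thin}}\mu(Q)\ge P-H\ge P/2\ge H.
\]
For thin $Q$, let $u_Q=(1-\dist(\cdot,Q))_+$. Its energy is at most $|Q^*\cap M|\le\min\{1/2,C_0\mu(Q^*)\}$. At most $3^nH$ thin cubes have a heavy neighbour, and the others have only thin neighbours. Hence
\[
\sum_{Q\text{ thin}}\int_M|\nabla u_Q|^2\le\frac{3^nH}2+3^nC_0T\le CT.
\]
We apply Lemma \ref{lem:select} with $m_Q=\mu(Q)$ and $a=1/(2C_0)$. At least $C_0T\ge C_0Kk/2$ of the $u_Q$ satisfy $R_M(u_Q)\le C$. If $K\ge4\cdot3^n/C_0$, then $2k$ of the corresponding cubes are congruent modulo $3\mathbb Z^n$, and (U) applies again.
\end{proof}

\section{Examples to show that the bounds are optimal}\label{s:4}

We first treat $I=2$ with domains of the unit sphere $\Sp^n\subset\R^{n+1}$. We then show that adding $q$ sheets multiplies an eigenvalue by at least $cq$, while the index stays of order $q$.

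\subsection{Spherical domains with thin holes}

Let $Z\subset\Sp^n$ be a finite set or a great circle, of codimension $p$. Let $t=\dist(\cdot,Z)$ and $X=\{t\ge\eps\}$, with boundary $\Sigma$. Brisson \cite{Br} computed the asymptotics as $\eps\to0$ of each fixed eigenvalue of such domains, for connected $Z$. We need estimates that are uniform in $k$ and in the number of points.

Let $\eps\le\eta\le1/2$. If $Z$ is finite, assume that the balls of radius $2\eta$ about its points are disjoint. In Fermi coordinates $(t,\omega)$ on $\{t<2\eta\}$, the volume density is $J(t)\asymp t^{p-1}$. For $\eta<s<2\eta$,
\[
u(\eps,\omega)^2\le2u(s,\omega)^2+2\int_\eps^{2\eta}\frac{dt}{J(t)}\int_\eps^{2\eta}(\partial_tu)^2J(t)\,dt.
\]
Averaging in $s$ and integrating in $\omega$, we obtain
\begin{equation}\label{eq:trace}
\int_\Sigma u^2\le C\eps^{p-1}\left(\int_\eps^{2\eta}t^{1-p}dt\int_{\{\eps<t<2\eta\}}|\nabla u|^2+\eta^{-p}\int_{\{\eta<t<2\eta\}}u^2\right).
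\end{equation}
The same holds for finite subsets of $\R^n$.

\begin{lemma}\label{lem:holes}
\begin{enumerate}
\item[(i)] Let $n\ge3$, let $Z$ be a great circle and let $\eps\le1/2$. Then $\Sigma$ is connected, $i(\Sigma)\le4$, and $|\Sigma|/r_0^{n-1}=2\pi^{2-n}|\Sp^{n-2}|\cot\eps$. Moreover,
\[
\sigma_1(X)\ge\frac c{r_0}\quad\text{if }n\ge4,\qquad \sigma_k(X)\ge\frac c{r_0\log(2+\rho_k/r_0)}\quad\text{if }n=3,\ k\ge1.
\]
\item[(ii)] Let $n=3$ and let $Z$ consist of $b$ points, no four of them in an affine $2$-plane. If $\eps$ is small enough, then $i(\Sigma)\le6$, $|\Sigma|/r_0^2=4b/\pi$ and $\sigma_1(X)\ge c/r_0$, with $c$ independent of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $p=n-1$, $\Sigma=\Sp^1(\cos\eps)\times\Sp^{n-2}(\sin\eps)$ and $r_0=\pi\sin\eps$. As $\Sigma$ is cut out by two quadratic equations, B\'ezout's theorem gives $i(\Sigma)\le4$.

If $n\ge4$, take $\eta=1/2$. When $u$ has mean zero on $\{1/2<t<1\}$, \eqref{eq:trace} and the Poincar\'e inequality give $\int_\Sigma u^2\le C\eps\int_X|\nabla u|^2$. We conclude by (L).

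If $n=3$, take $\eta=\max\{\eps,1/(2k)\}$. Cutting $Z$ into equal arcs divides $\{\eta<t<2\eta\}$ into $\lfloor1/(2\eta)\rfloor\le k$ pieces. Each piece is uniformly bi-Lipschitz to $[0,\eta]^2\times\Sp^1(\eta)$. When $u$ has mean zero on each piece, \eqref{eq:trace} and the Poincar\'e inequality give
\[
\int_\Sigma u^2\le C\eps\log(2\eta/\eps)\int_X|\nabla u|^2.
\]
Since $2\eta/\eps\le2+1/(k\eps)\le2+(\rho_k/r_0)^2$, the claim follows from (L).

(ii) The boundary consists of $b$ round spheres of radius $\sin\eps$. For small $\eps$, a $2$-plane meets at most three of them, so $i(\Sigma)\le6$. Fix an admissible $\eta$. If $u$ has mean zero on the connected set $\{t>\eta\}$, then \eqref{eq:trace} gives $\int_\Sigma u^2\le(C\eps+C'\eps^2)\int_X|\nabla u|^2$, with $C'$ independent of $\eps$. We take $\eps$ small and apply (L).
\end{proof}

\subsection{Adding sheets with controlled index}

Sheets joined by many small necks are a familiar device in homogenisation. The issue here is to control the index. We do so by placing all the sheets in a spherical shell so thin that a line can meet only two necks.

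\begin{prop}\label{prop:sheets}
Let $X\subset\Sp^n$ be a compact, connected domain with smooth non-empty boundary $\Sigma$, and let $q,k\ge1$. There is a compact, connected, smooth hypersurface $M\subset\R^{n+1}$ with boundary $\Sigma$ such that
\[
i(M)\le2q+C,\qquad\sigma_k(M)\ge c\,q\,\sigma_k(X).
\]
\end{prop}

The proof occupies the rest of this subsection. Let $\eps>0$ be small and $\delta=\eps^3$. The constants $C'$ and $L$ may depend on $X$ and $q$, but not on $\eps$. Distances are Euclidean.

\subsubsection{Construction of the manifold}
Choose disjoint finite sets $P_1,\dots,P_q\subset X$ with two properties. All their points are at least $10\eps$ from each other and from $\Sigma$. For each $j$, the caps of radius $L\eps$ about the points of $P_j$ cover $X$. For example, take a maximal $100q\eps$-separated set among the points of $X$ at distance at least $100q\eps$ from $\Sigma$, and replace each of its points by a cluster of $q$ points.

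Let $\chi(s)=1-\exp(1-1/(2-s))$ for $s<2$, and $\chi(s)=1$ for $s\ge2$. This function is smooth, $\chi(1)=0$, and $\chi'>0$ on $(-\infty,2)$. Hence
\[
\Gamma=\{(s,\tau):1\le s\le3,\ (2\tau-1)^2=\chi(s)\}
\]
is a smooth U-shaped arc whose two ends are the segments $[2,3]\times\{0\}$ and $[2,3]\times\{1\}$. For $y\in P_j$, define the neck
\[
N_y=\left\{\big(1+(j-1+\tau)\delta\big)\omega:\omega\in\Sp^n,\ \big(|\omega-y|/\eps,\tau\big)\in\Gamma\right\}.
\]
Start with the sheets $X_0=X$ and $X_j=(1+j\delta)\Sp^n$, $1\le j\le q$. For each $j$ and each $y\in P_j$, remove from $X_{j-1}$ and $X_j$ the caps over $\{|\omega-y|<3\eps\}$, and insert $N_y$. The result is a smooth, connected, embedded hypersurface $M$ with boundary $\Sigma$.

\subsubsection{Intersection index of the manifold}
The hypersurface $M$ lies in the shell $\{1\le|x|\le1+q\delta\}$. A line meets this shell in at most two segments, each of length at most $2\sqrt{(1+q\delta)^2-1}$. This is less than $\eps$ when $\eps$ is small. Distinct necks are at least $4\eps$ apart, so a line meets at most two necks.

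The sets $N_y$, with $y,\eps,\delta,j$ regarded as real parameters, form a single family definable in the real field with exponentiation. This structure is o-minimal by Wilkie's theorem \cite{Wi}. In a definable family in an o-minimal structure, the number of connected components is uniformly bounded \cite[Chapter 3]{vdD}. Thus the intersection of any line with any neck has at most $C$ components. The rest of $M$ lies on $q+1$ spheres, and therefore $i(M)\le2q+C$.

\subsubsection{Steklov eigenvalues of the manifold}
Let $u\in H^1(M)$ and $E=\int_M|\nabla u|^2$. Put $P_0=P_{q+1}=\emptyset$. For $0\le j\le q$, the function $u_j(\omega)=u((1+j\delta)\omega)$ is defined on $X$ outside the caps $\{|\omega-y|<2\eps\}$, $y\in P_j\cup P_{j+1}$. We extend it to these caps by (E), using the annuli $A_y=\{2\eps<|\omega-y|<3\eps\}$. Then $u_j\in H^1(X)$ depends linearly on $u$, we have $u_0=u$ on $\Sigma$, and
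\begin{equation}\label{eq:energy}
\sum_{j=0}^q\int_X|\nabla u_j|^2\le CE.
\end{equation}

We show that the $u_j$ are close to each other. Each neck is a hypersurface of revolution. Its profile has length $\asymp\eps$ and stays at distance $\asymp\eps$ from the axis. Parametrising the profile by arc length shows that the neck is uniformly bi-Lipschitz to $[0,\eps]\times\Sp^{n-1}(\eps)$. Let $v=u_j-u_{j-1}$. For $y\in P_j$, the neck $N_y$ contains the copies of $A_y$ in both sheets, so its Poincar\'e inequality gives
\[
\int_{A_y}v^2\le C\eps^2\int_{N_y}|\nabla u|^2.
\]
Extend $v$ to $\Sp^n$ with Dirichlet energy at most $C'E$. On the cap $U_y$ of radius $L\eps$ about $y$, the Poincar\'e inequality gives
\[
\int_{U_y}v^2\le C'\Big(\int_{A_y}v^2+\eps^2\int_{U_y}|\nabla v|^2\Big).
\]
These caps cover $X$ with multiplicity at most $C'$, so $\int_Xv^2\le C'\eps^2E$. The trace inequality $\|v\|^2_{L^2(\Sigma)}\le C'\|v\|_{L^2(X)}\|v\|_{H^1(X)}$ then yields $\int_\Sigma v^2\le C'\eps E$.

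Consequently, the average $\bar u=(u_0+\dots+u_q)/(q+1)$ satisfies
\[
\int_\Sigma(u-\bar u)^2\le C'\eps E,\qquad\int_X|\nabla\bar u|^2\le\frac{CE}q,
\]
the latter by \eqref{eq:energy} and convexity. We impose on $u$ the $k$ linear conditions that $\bar u$ be orthogonal on $\Sigma$ to the first $k$ Steklov eigenfunctions of $X$. Then
\[
\int_\Sigma u^2\le\left(\frac C{q\,\sigma_k(X)}+C'\eps\right)E.
\]
For small $\eps$, (L) completes the proof of Proposition \ref{prop:sheets}. \qed

\subsection{Proof of Theorem \ref{thm:opt}}

It suffices to treat $I=2$ with dilates of domains $X\subset\Sp^n$, which have index at most $2$. Indeed, these examples also serve for $I\le I_0(n)$ after decreasing $c(n)$. For larger $I$, we apply Proposition \ref{prop:sheets} with $q=\lfloor I/4\rfloor$, which does not change the boundary.

We always dilate so that $|\Sigma|=S$. It is enough to realise each term of the right-hand side separately, and then keep the better example.

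For the hemisphere, $\Sigma$ is a round sphere, so $i(\Sigma)=2$ and $r_0\ge r$ by the assumption on $S$. Weyl's law for this fixed manifold gives $\sigma_k\ge c/\rho_k$ for all $k\ge1$. This realises the Weyl term and settles $n=2$. It also settles the case where $\tau=S/r^{n-1}$ is bounded by a dimensional constant, since then $\rho_k\le Cr$.

Now let $n\ge3$ and let $\tau$ be large. In Lemma \ref{lem:holes}(i), choose $\eps$ so that $|\Sigma|/r_0^{n-1}=\tau$. After dilation, $r_0=r$. This realises the first term of \eqref{eq:a} for $n\ge4$, and the first term of \eqref{eq:b}. For \eqref{eq:a} with $n=3$, use Lemma \ref{lem:holes}(ii) with $b=\lfloor\pi\tau/4\rfloor$. After dilation, $r\le r_0\le\sqrt2\,r$, so $\sigma_k\ge\sigma_1\ge c/r$. \qed

\subsection{The power of $i(\Sigma)$ for Euclidean domains}

The following example completes the proof of Theorem \ref{thm:dom}.

\begin{ex}
Let $n\ge3$ and let $A$ be a large integer. Put $\eps=A^{-n}$ and define $h$ by $Ah^n=\eps^{n-1}$, so that $\eps\ll h\ll1$. Consider the cubes of the grid $h\mathbb Z^n$ that lie in the unit ball $\mathbb B$. In each of them, choose a point independently and uniformly in the concentric cube of side $h/2$. Let $M$ be $\mathbb B$ with the balls of radius $\eps$ about these points removed. Then $|\Sigma|\asymp A$.

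A given segment in $\mathbb B$ can pass within $2\eps$ of the chosen point in at most $C/h$ cubes. In each of these cubes, it does so with probability at most $C(\eps/h)^{n-1}=CAh$. So the number $N$ of such points satisfies $\mathbb E e^N\le e^{CA}$, and $N\le(C+1)A$ with probability at least $1-e^{-A}$. Every chord of $\mathbb B$ lies within $\eps$ of one of $C\eps^{-2n}=CA^{2n^2}$ fixed segments. For large $A$, we can therefore choose the points so that $i(\Sigma)\le CA$.

Let $u\in H^1(M)$ have energy $E$, and extend it to $\mathbb B$ by (E). Inequality \eqref{eq:trace} with $p=n$ and $\eta=h/8$ gives
\[
\int_\Sigma u^2\le\int_{\partial\mathbb B}u^2+C\eps E+CA\int_{\mathbb B}u^2.
\]
Let $l=A^{n(n-1)}$. We require the extension to be orthogonal on $\partial\mathbb B$ to the first $l$ Steklov eigenfunctions of $\mathbb B$, and on $\mathbb B$ to its first $l$ Neumann eigenfunctions. By the Weyl laws of the ball,
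\[
\int_\Sigma u^2\le C\big(l^{-1/(n-1)}+\eps+Al^{-2/n}\big)E\le CA^{-n}E.
\]
For $k=2l$, (L) gives $\sigma_k(M)\ge ck^{1/(n-1)}$. Hence $\rho_k\sigma_k(M)\ge cA^{1/(n-1)}$, while $i(\Sigma)\le CA$ and $A$ is arbitrarily large.
\end{ex}

\section{An obstruction in dimension two}\label{s:5}

If $n=2$ and $\Sigma$ is connected, then $r_0=|\Sigma|/2$. Inequality \eqref{eq:riem} would thus imply $\sigma_1(M)|\Sigma|\le C\Theta(\infty)$. The next example shows that this is false, so the embedding is essential in \eqref{eq:c}. Surfaces modelled on expander graphs were used by Colbois and Girouard \cite{CGi2} to produce large Steklov eigenvalues. We stretch the edges in order to bound the volume growth.

\begin{ex}
Take a family of connected $3$-regular expander graphs, with number of vertices $V\to\infty$, see \cite{HLW}. Thus
\begin{equation}\label{eq:exp}
\sum_vf(v)^2\le C\sum_{v\sim w}(f(v)-f(w))^2\qquad\text{whenever }\sum_vf(v)=0.
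\end{equation}
Put $L=V/(\log V)^2$. Replace each vertex by a copy of a fixed smooth planar Y-shaped piece with three straight ends of width $1$. Replace each edge by a strip $[0,L]\times[0,1]$. Gluing the pieces gives a smooth surface $M$ with $|\Sigma|\ge3VL$.

We can arrange that $\Sigma$ is connected. If it is not, then, as the graph is connected, the two long sides of some strip lie on different components. Regluing one end of this strip with a flip merges these components, and we repeat. The resulting surface need not be orientable.

We have $|B(x,s)|\le Cs^2$ for $s\le1$. For $s\ge1$, the ball $B(x,s)$ meets at most $C\min\{V,2^{s/L}\}$ pieces, each in a set of area at most $C\min\{s,L\}$. Hence
\[
\Theta(\infty)\le C+\frac CL\sup_{\tau\ge1}\frac{\min\{V,2^\tau\}}{\tau^2}\le C+\frac{CV}{L(\log V)^2}\le C.
\]

Let $u\in H^1(M)$ have energy $E$, and let $f(v)$ be its mean over the piece at $v$. We impose the single condition $\sum_vf(v)=0$. Apply the Poincar\'e and trace inequalities on the vertex pieces, and the Cauchy--Schwarz inequality along and across the strips. This gives
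\[
\sum_{v\sim w}(f(v)-f(w))^2\le CLE,\qquad\int_\Sigma u^2\le CL\sum_vf(v)^2+CL^2E.
\]
By \eqref{eq:exp} and (L), $\sigma_1(M)\ge c/L^2$. Therefore $\sigma_1(M)|\Sigma|\ge c(\log V)^2\to\infty$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Be} M. Berger, \emph{Une borne inf\'erieure pour le volume d'une vari\'et\'e riemannienne en fonction du rayon d'injectivit\'e}, Ann. Inst. Fourier 30 (1980), 259--265.

\bibitem{BBG} B. Bogosel, D. Bucur and A. Giacomini, \emph{Optimal shapes maximizing the Steklov eigenvalues}, SIAM J. Math. Anal. 49 (2017), 1645--1680.

\bibitem{Br} J. Brisson, \emph{Tubular excision and Steklov eigenvalues}, J. Geom. Anal. 32 (2022); arXiv:2107.13606.

\bibitem{CDES} B. Colbois, E. B. Dryden and A. El Soufi, \emph{Bounding the eigenvalues of the Laplace--Beltrami operator on compact submanifolds}, Bull. Lond. Math. Soc. 42 (2010), 96--108.

\bibitem{CEG} B. Colbois, A. El Soufi and A. Girouard, \emph{Isoperimetric control of the Steklov spectrum}, J. Funct. Anal. 261 (2011), 1384--1399.

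\bibitem{CGi2} B. Colbois and A. Girouard, \emph{The spectral gap of graphs and Steklov eigenvalues on surfaces}, Electron. Res. Announc. Math. Sci. 21 (2014), 19--27.

\bibitem{CGi} B. Colbois and A. Girouard, \emph{Metric upper bounds for Steklov and Laplace eigenvalues}, arXiv:2108.03101.

\bibitem{CGG} B. Colbois, A. Girouard and K. Gittins, \emph{Steklov eigenvalues of submanifolds with prescribed boundary in Euclidean space}, J. Geom. Anal. 29 (2019), 1811--1834.

\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. 37 (2024), 1--161.

\bibitem{CGH} B. Colbois, A. Girouard and A. Hassannezhad, \emph{The Steklov and Laplacian spectra of Riemannian manifolds with boundary}, J. Funct. Anal. 278 (2020), 108409.

\bibitem{CG} B. Colbois and K. Gittins, \emph{Upper bounds for Steklov eigenvalues of submanifolds in Euclidean space via the intersection index}, Differential Geom. Appl. 78 (2021); arXiv:2010.12248.

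\bibitem{Cr} C. B. Croke, \emph{Some isoperimetric inequalities and eigenvalue estimates}, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 419--435.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{GNY} A. Grigor'yan, Y. Netrusov and S.-T. Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surv. Differ. Geom. IX (2004), 147--217.

\bibitem{GW} P. Gu and Y. Wan, \emph{Isodiametric-type upper bounds for Steklov eigenvalues}, arXiv:2608.30807.

\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. 43 (2006), 439--561.

\bibitem{Ko} G. Kokarev, \emph{Conformal volume and eigenvalue problems}, arXiv:1712.08150.

\bibitem{Lee} J. R. Lee, \emph{Discrete uniformizing metrics on distributional limits of sphere packings}, arXiv:1701.07227.

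\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.

\bibitem{Pro} L. Provenzano, preprint, 2026, as reported in the introduction of \emph{Upper bounds for Steklov eigenvalues on the Heisenberg group}, arXiv:2612.40913.

\bibitem{PS} L. Provenzano and J. Stubbe, \emph{Weyl-type bounds for Steklov eigenvalues}, J. Spectr. Theory 9 (2019), 349--377.

\bibitem{RT} J. Rauch and M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. 18 (1975), 27--59.

\bibitem{Wi} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.

\end{thebibliography}
\end{document}
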